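\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\de}{\partial}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hS}{\widehat\Sigma}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On singularly perturbed equations in divergence form with a Berestycki--Lions nonlinearity: existence, multiplicity and nonexistence results}
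\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper deals with solutions having a single peak, for small $\eps>0$, of the problem
\begin{equation}\label{eq:E}
\begin{cases}
-\eps^2\dv\big(J(x)\nabla u\big)+V(x)u=f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\de\Omega,
\end{cases}
\end{equation}
where $N\geq3$ and $\Omega\subset\RN$ is a possibly unbounded domain. By a solution we mean a bounded weak solution $u\in H^1_0(\Omega)$ with $\int Vu^2<\infty$.

For $J\equiv I$ this is the equation of semiclassical standing waves, whose study goes back to Floer and Weinstein \cite{FW}. If $f(u)=u^p$, a finite dimensional reduction gives solutions at the stable critical points of $V$ \cite{Li}, and counts them by the topology of the critical set \cite{AMS}. The reduction needs uniqueness and nondegeneracy for the limit equation. These fail in general \cite{DDG}; see \cite{D,ChL} for some relaxations.

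Variational methods, starting with \cite{dPF}, have reached the nonlinearities of Berestycki and Lions \cite{BL} in three situations. At a set $K$ of local minima of a continuous potential there is a solution \cite{BJ}, and in fact there are at least $\operatorname{cupl}(K)+1$ of them, where $\operatorname{cupl}$ is the cup-length \cite{CJT}. If $f$ and $V$ are $C^1$, there is a solution at critical points described by a minimax scheme \cite{BT}; see also \cite{DPR}. If $f$ is only continuous, there is a solution at a set of local maxima of a $C^1$ potential, provided the set has arbitrarily small neighborhoods on whose boundary $\nabla V\ne0$ \cite{CT,Z}.

Variable matrices $J$ were considered by Pomponio and Secchi \cite{PS}. Their main theorem gives a solution at the local minima of a ground-energy function $\Sigma$. It requires $C^1$ data, the Ambrosetti--Rabinowitz condition and the monotonicity of $f(u)/u$. They obtain other critical points only for $f(u)=u^p$ and $C^2$ coefficients.

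Our standing assumptions are the following, with $2^*=2N/(N-2)$.
\begin{description}
\item[(V)] $V\in C(\RN)$ and $\alpha=\inf V>0$.
\item[(J)] $J$ is a continuous field of symmetric matrices on $\RN$, with eigenvalues in $[\nu,\nu^{-1}]$ for some $\nu>0$.
\item[(f1)] $f\in C([0,\infty))$ and $f(s)=o(s)$ as $s\to0^+$.
\item[(f2)] $\limsup_{s\to\infty}f(s)/s^{2^*-1}\le0$.
\end{description}
Let $F(s)=\int_0^sf$, and let $\cW$ be the set of bounded nonnegative functions in $H^1(\RN)$. For $z\in\RN$ consider
\begin{equation}\label{eq:Ez}
-\dv\big(J(z)\nabla U\big)+V(z)U=f(U),\qquad U\in\cW\setminus\{0\},
\end{equation}
and put
\[
T_z(U)=\int\langle J(z)\nabla U,\nabla U\rangle,\qquad
I_z(U)=\tfrac12T_z(U)+\int\Big(\tfrac12V(z)U^2-F(U)\Big).
\]
The \emph{ground energy} $\Sigma(z)\in(0,\infty]$ is the infimum of $I_z$ over the solutions of \eqref{eq:Ez}. A solution attaining it is a \emph{ground state}. As we recall below, $\Sigma(z)$ is finite exactly when $F(s)>V(z)s^2/2$ for some $s>0$, which is the remaining condition of \cite{BL}.

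Let $K\subset\Omega$ be compact. We say that \eqref{eq:E} has \emph{$k$ solutions concentrating at $K$} if for all small $\eps$ it has $k$ distinct solutions, each of which has a maximum point $x_\eps$ with these two properties. First, $u_\eps(x)\le C\exp(-|x-x_\eps|/(C\eps))$. Second, every sequence $\eps\to0$ has a subsequence along which $x_\eps\to z\in K$ and $u_\eps(x_\eps+\eps\,\cdot)$ converges in $H^1(\RN)$ to a ground state of \eqref{eq:Ez}.

In some statements one of the alternatives is the following condition. It holds for $f(u)=u^p$ \cite{Kw} and does not include nondegeneracy.
\begin{description}
\item[(U)] For every $a$ near $V(K)$, the equation $-\Delta U+aU=f(U)$ has only one solution in $\cW\setminus\{0\}$ up to translations.
\end{description}

\begin{theorem}\label{th:min}
Let $\Lambda\subset\Omega$ be compact with $\min_\Lambda\Sigma<\min_{\de\Lambda}\Sigma$, and let $K$ be the set of minimum points of $\Sigma$ in $\Lambda$. Then \eqref{eq:E} has a solution concentrating at $K$. If $V$ is constant on $K$, or if {\bf(U)} holds, it has $\cat(K,B)$ such solutions for every open neighborhood $B$ of $K$.
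\end{theorem}

Here $\cat(K,B)$ is the Lusternik--Schnirelmann category of $K$ in $B$. The potential is constant on $K$ if $\det J$ is constant, and also under the assumptions of the multiplicity theorem for general $f$ in \cite{PS}. Already for $J\equiv I$ the bound improves that of \cite{CJT}. For instance, if $K$ is a Poincar\'e homology sphere in $\R^5$ we get four solutions instead of two.

\begin{theorem}\label{th:max}
Let $\Lambda\subset\Omega$ be compact with $\max_{\de\Lambda}\Sigma<\max_\Lambda\Sigma<\infty$, and let $K$ be the set of maximum points of $\Sigma$ in $\Lambda$. Assume either {\bf(U)}, or that $f\in C^1([0,\infty))$ and one of the functions $\det J$, $V$ is constant near $K$. Then \eqref{eq:E} has a solution concentrating at $K$.
\end{theorem}

The coefficients are only continuous here, so no condition on $\nabla V$ appears.

\begin{theorem}\label{th:crit}
Let $J,V$ be $C^1$ near $z_0\in\Omega$, with $\Sigma(z_0)<\infty$. Assume one of the following.
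\begin{description}
\item[$(a)$] $\nabla\log\det J(z)+\kappa\nabla V(z)\ne0$ for all $\kappa>0$ and all $z\ne z_0$ near $z_0$. In this case put $h=V\det J$.
\item[$(b)$] {\bf(U)} holds for $K=\{z_0\}$, and $\nabla\Sigma(z)\ne0$ for all $z\neq z_0$ near $z_0$. In this case put $h=\Sigma$.
\end{description}
If some critical group of $h$ at $z_0$ is nontrivial, in particular if $\nabla h$ has nonzero local degree at $z_0$, then \eqref{eq:E} has a solution concentrating at $z_0$.
\end{theorem}

Thus for $J\equiv I$ every isolated critical point of $V$ with nonzero degree and finite ground energy carries a solution, for every continuous Berestycki--Lions nonlinearity. Theorem \ref{th:multi} extends Theorem \ref{th:crit} to critical sets and gives a lower bound for the number of solutions.

One would like to remove the alternatives from the last two theorems and to use the topology of $\Sigma$ alone. This is impossible, even in the setting of \cite{PS}.

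\begin{theorem}\label{th:no}
Let $\Omega=\RN$. There are smooth bounded $J,V$, and a subcritical $f\in C^1$ satisfying the Ambrosetti--Rabinowitz condition with $f(u)/u$ increasing, such that $0$ is a strict local maximum point of $\Sigma$ and the following holds. There are no $\eps_n\to0$, $x_n\to0$ and solutions $u_n$ of \eqref{eq:E} with $\eps=\eps_n$ for which $u_n(x_n+\eps_n\cdot)$ has a nonzero limit in $H^1(\RN)$.
\end{theorem}

We do not know whether $f\in C^1$ can be weakened to continuity in Theorem \ref{th:max}, or whether the category bound in Theorem \ref{th:min} holds with no extra assumption. Unlike \cite{PS}, we make no claim that the maximum point is unique.

Under {\bf(f1--2)} there is no Nehari manifold. We use instead the boundary of the basin of attraction of $0$ for the heat flow. This flow preserves order, so the dilations of a ground state cross that boundary at a point which depends continuously on the position of the peak. No estimate involves the Lipschitz constant of $f$, and continuous nonlinearities are reached by approximation at fixed $\eps$. Threshold solutions of heat equations are a classical tool \cite{Lions,Po}, and so is the graph structure of the boundary of a basin in a monotone system \cite{Ta}. The penalization comes from \cite{dPF,DPR}, the barycenter is a variant of those in \cite{BT,CJT}, and gradient bounds of order $\eps$ were used in \cite{dPF2,Z}.

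Sections \ref{sec:S} and \ref{sec:pen} treat the limit problem and the penalized functional. Section \ref{sec:nec} contains a necessary condition for concentration and the proof of Theorem \ref{th:no}. In Section \ref{sec:flow} we prove a general existence theorem, from which Theorems \ref{th:min}--\ref{th:crit} are deduced in Section \ref{sec:mult}.

\begin{center}\textbf{Notation}\end{center}
\begin{itemize}
\item Functions are extended by zero to $\RN$, and $\|\cdot\|_q$ is the norm of $L^q(\RN)$.
\item $B_r(y)$ is an open ball, and $K_\delta=\{z:\dist(z,K)\le\delta\}$.
\item The value of the constant $C$ may change at each occurrence.
\end{itemize}

\section{The ground-energy function $\Sigma$}\label{sec:S}

We begin with a standard a priori bound.

\begin{lemma}\label{le:bound}
For each $C_0$ there is $M_0=M_0(N,\nu,f,C_0)$ with the following property. Let $A(x)$ be measurable and symmetric, with eigenvalues in $[\nu,\nu^{-1}]$. If $u\in\cW$, $\|\nabla u\|_2^2\le C_0$ and $-\dv(A\nabla u)\le f^+(u)$ in $\RN$, then
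\[
u\le M_0,\qquad \sup_{B_1(y)}u\le M_0\|u\|_{L^2(B_2(y))}\quad\text{for all }y.
\]
\end{lemma}

\begin{proof}
For every $\eta>0$ we have $f^+(s)\le\eta s^{2^*-1}+C_\eta s$. Testing with $u^{2^*-1}$, we get for $v=u^{2^*/2}$
\[
\|v\|_{2^*}^2\le C\eta\|u\|_{2^*}^{2^*-2}\|v\|_{2^*}^2+CC_\eta\|u\|_{2^*}^{2^*}.
\]
For small $\eta$ this bounds $\|v\|_{2^*}$. Hence $f^+(u)/u$ is bounded in $L^q(B_2(y))$ with $q=2^*N/4>N/2$. The local estimate for subsolutions \cite[Theorem 4.1]{HL} gives the second inequality, and Sobolev's inequality then gives the first.
\end{proof}

A solution of \eqref{eq:Ez} lies in $H^2$. Testing with cut-offs of $x_j\de_kU$ gives the Pohozaev identities
\begin{equation}\label{eq:Poho}
J(z)\int\nabla U\otimes\nabla U=I_z(U)\,I,\qquad T_z(U)=NI_z(U).
\end{equation}
They hold for any continuous nonlinearity which is $O(s)$ at $0$, with the corresponding functional.

The substitution $x=J(z)^{1/2}y$ turns \eqref{eq:Ez} into
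\begin{equation}\label{eq:Ea}
-\Delta U+aU=f(U),\qquad U\in\cW\setminus\{0\},
\end{equation}
with $a=V(z)$. It turns $I_z$ into $\sqrt{\det J(z)}\,L_a$, where $L_a(w)=\int\frac12|\nabla w|^2+\frac a2w^2-F(w)$. For $w\in\cW\setminus\{0\}$ let
\[
m(a,w)=\sup_{s>0}L_a(w(\cdot/s))=C_N\|\nabla w\|_2^N\Big(\int F(w)-\frac a2w^2\Big)_+^{-\frac{N-2}2}\in(0,\infty],
\]
and let $m(a)=\inf_wm(a,w)$. If $U$ solves \eqref{eq:Ea}, then \eqref{eq:Poho} gives
\begin{equation}\label{eq:kappa}
m(a,U)=L_a(U),\qquad \de_a\log m(a,U)=\kappa(U):=\frac{\|U\|_2^2}{2L_a(U)}.
\end{equation}

\begin{proposition}\label{pr:m}
\begin{enumerate}
\item[(i)] $m(a)<\infty$ if and only if $F(s)>as^2/2$ for some $s>0$. In that case the infimum is attained at a radial nonincreasing solution of \eqref{eq:Ea}. Consequently $\Sigma=\sqrt{\det J}\;m(V)$.
\item[(ii)] $m\colon(0,\infty)\to(0,\infty]$ is continuous. On compact subsets of $\{m<\infty\}$ the difference quotients of $\log m$ lie between two positive constants.
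\item[(iii)] When $a$ ranges over such a compact set, the radial nonincreasing ground states form a compact subset of $H^1\cap L^\infty$.
\item[(iv)] Under {\bf(U)}, for $a$ near $V(K)$ the radial ground state $U_a$ depends continuously on $a$ in $H^1\cap L^\infty$, and $(\log m)'(a)=\kappa(U_a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The condition on $F$ is clearly necessary. If it holds and $f$ is bounded, the existence of such a minimizer is the theorem of Berestycki and Lions \cite{BL}. In general, replace $f(s)$ by $\min\{f(M),f^+(s)\}$ for $s\geq M$, and let $U_M$ be the corresponding minimizer. By \eqref{eq:Poho}, $\|\nabla U_M\|_2^2\le Nm(a,w)$ for every $w\le M$. So Lemma \ref{le:bound} bounds $U_M$ independently of $M$. For large $M$, therefore, $U_M$ solves \eqref{eq:Ea} and the value $m(a,U_M)$ does not depend on $M$. This value is $m(a)$. The formula for $\Sigma$ follows from \eqref{eq:kappa}.

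(ii) The function $m^{-2/(N-2)}$ is a supremum of positive parts of affine functions. It is finite, because $F(s)\le as^2/2+C_as^{2^*}$. So it is convex and continuous. Where it is positive it is strictly decreasing, since the supremum is attained.

(iii) By \eqref{eq:Poho}, the bound $F(s)\le as^2/4+Cs^{2^*}$ and Lemma \ref{le:bound}, these solutions are bounded in $H^1\cap L^\infty$. By monotonicity they are $O(|x|^{-N/2})$ uniformly, and then they decay exponentially by comparison. Elliptic estimates give compactness. The limits are ground states because $m$ is continuous.

(iv) Continuity follows from (iii). The derivative is obtained from \eqref{eq:kappa} and the inequalities $m(a')\le m(a',U_a)$ and $m(a)\le m(a,U_{a'})$.
\end{proof}

The energy along a path of dilations is described by
\[
\Psi(t,e)=\frac t2-\frac{N-2}2\,e\Big(\frac t{Ne}\Big)^{\frac N{N-2}}.
\]
This function increases with $e$. Its maximum in $t$ equals $e$ and is attained only at $t=Ne$. For $w\ne0$ we have $L_a(w)=\Psi(\|\nabla w\|_2^2,m(a,w))$ whenever $m(a,w)<\infty$. Hence, if $\Sigma(z)<\infty$,
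\begin{equation}\label{eq:ineq}
\int F(w)-\frac{V(z)}2w^2\le\frac{N-2}2\,\Sigma(z)\Big(\frac{T_z(w)}{N\Sigma(z)}\Big)^{\frac N{N-2}}\qquad\text{for all }w\in\cW .
\end{equation}

The next lemma, of Sard type, is used only for Theorem \ref{th:max}.

\begin{lemma}\label{le:Sard}
Let $f\in C^1([0,\infty))$, and let $\mathcal E$ be the set of pairs $(a,L_a(U))$ with $a>0$ and $U$ a solution of \eqref{eq:Ea}. Then $\mathcal E$ meets every horizontal line and every vertical line in a null set.
\end{lemma}

\begin{proof}
Since $f'(0)=0$, every solution is radial and decreasing up to a translation \cite{LN}. For integers $k,R$, consider the pairs $(a,U)$ with $U$ radial and
\[
\tfrac1k\le a\le k,\quad \|U\|_2\geq\tfrac1k,\quad \|U\|_{H^1}+U(0)\le k,\quad f'\le\tfrac1{2k}\text{ on }[0,U(R)].
\]
Every pair belongs to one of these countably many classes. Let $(a,U)$ and $(\tilde a,\tilde U)$ be in the same class. Test the equation for $U-\tilde U$ with $U-\tilde U$, and apply Gronwall's lemma to the radial equation on $[0,R]$. This gives
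\[
\|U-\tilde U\|_{H^1}\le C\big(|a-\tilde a|+\|U-\tilde U\|_{L^2(B_R(0))}\big)\le C\big(|a-\tilde a|+|U(0)-\tilde U(0)|\big).
\]
As $L_a'(U)=0$, Taylor's formula yields
\[
\Big|L_{\tilde a}(\tilde U)-L_a(U)-\frac{\tilde a-a}2\|\tilde U\|_2^2\Big|\le C\big(|a-\tilde a|^2+|U(0)-\tilde U(0)|^2\big).
\]
If $a=\tilde a$, the energies differ by at most $C|U(0)-\tilde U(0)|^2$. If the energies agree and $|a-\tilde a|$ is small, then $|a-\tilde a|\le C|U(0)-\tilde U(0)|^2$. To conclude, note that a function $\varphi$ on a subset of $[0,k]$ with $|\varphi(s)-\varphi(t)|\le C|s-t|^2$ has a null image.
\end{proof}

\section{The penalization scheme}\label{sec:pen}

In this section $K\subset\Omega$ is compact and $\Sigma\equiv c<\infty$ on $K$. Fix a compact neighborhood $\Lambda_0\subset\Omega$ of $K$ on which $\frac34c<\Sigma<\infty$, and let $\bar V=\max_{\Lambda_0}V$. Fix $M\geq M_0+1$, where $M_0$ corresponds to $C_0=2Nc/\nu$ in Lemma \ref{le:bound}. Choose $\phi\in C([0,M])$ with
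\[
s\phi(s)=f(s)\text{ on }[0,M-1],\qquad s\phi(s)\le f(s)\text{ on }[0,M],\qquad\phi(M)\le0,
\]
and choose $\ell>0$ such that $\phi\le\alpha/4$ on $[0,\ell]$.

A \emph{triple} $(\eps,\chi,\psi)$ consists of a number $\eps>0$, a Lipschitz function $\chi\colon\RN\to[0,1]$ supported in $\Lambda_0$, and a function $\psi\in C([0,M])$ with $\psi(0)=0$, $\psi(M)\le0$ and $\|\psi-\phi\|_\infty\le\alpha/4$. Its \emph{size} is $\eps(1+\Lip\chi)+\|\psi-\phi\|_\infty$. It is \emph{$\delta$-fine} if its size is at most $\delta$ and $\supp\chi\subset K_\delta$. Extend $\psi$ by constants to $\R$, and set
\[
g(x,s)=s\Big[\chi(\eps x)\psi(s)+(1-\chi(\eps x))\min\{\psi(s),\alpha/2\}\Big],\qquad G(x,s)=\int_0^sg(x,t)\,dt.
\]
Let $S=\eps^{-1}\supp\chi$. Then $|g(x,s)|\le C|s|$, and for $s\geq0$ we have $g(x,s)\le\alpha s/2$ unless $x\in S$ and $s>\ell$. Constants in this section do not depend on the triple.

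Let $H$ be the space of functions in $H_0^1(\Omega/\eps)$ with finite norm
\[
\|u\|^2=\int\langle J(\eps x)\nabla u,\nabla u\rangle+V(\eps x)u^2,
\]
and let $\|\cdot\|_*$ be the dual norm. The penalized functional is
\[
E(u)=\tfrac12\|u\|^2-\int G(x,u)=\tfrac12T(u)-\int\widetilde G(x,u),
\]
where
\begin{align*}
T(u)&=\int\langle J(\eps x)\nabla u,\nabla u\rangle+(V(\eps x)-\bar V)^+u^2,\\
\widetilde G(x,s)&=G(x,s)-\tfrac12\min\{V(\eps x),\bar V\}s^2 .
\end{align*}
We work in the sets
\[
X=\{u\in H:0\le u\le M\},\qquad Y=\{u\in X:T(u)\le\tfrac32Nc,\ E(u)\le2c\}.
\]
Since $\widetilde G\le-\alpha s^2/4+Cs^{2^*}$ for $s\geq 0$, on $X$ we have $\frac\alpha4\|u\|_2^2\le E(u)+CT(u)^{N/(N-2)}$. So $E$ is bounded below on $Y$, and $Y$ is bounded in $H$. Moreover,
\begin{equation}\label{eq:test}
E'(u)[u]\geq\tfrac12\|u\|^2-C\int_Su^{2+4/N}\qquad(u\in X).
\end{equation}
By the Gagliardo--Nirenberg inequality we can fix $\rho>0$ such that
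\begin{equation}\label{eq:rho}
E'(u)[u]\geq\tfrac\alpha4\|u\|_2^2,\quad\int\widetilde G(x,u)\le\tfrac c4\qquad\text{if }u\in X,\ \|u\|_2\le\rho .
\end{equation}
The same inequality on unit cubes gives, for measurable $D\subset\RN$,
\begin{equation}\label{eq:cubes}
\int_Du^{2+4/N}\le C\|u\|^2\sup_{y\in D}\|u\|_{L^2(B_{\sqrt N}(y))}^{4/N}.
\end{equation}
When we consider a sequence of triples, $E,T,S,Y$ refer to the $n$-th one.

\begin{lemma}\label{le:comp}
Take triples whose size tends to $0$, and $u_n\in Y$ with $\|u_n\|_2\geq\rho$ and $\|E'(u_n)\|_*\to0$. Along a subsequence there are $y_n\in S$, $z\in\Lambda_0$ and $U\in\cW\setminus\{0\}$ such that $\eps_ny_n\to z$ and
\[
u_n(\cdot+y_n)\to U\text{ in }H^1(\RN),\quad T(u_n)\to T_z(U),\quad E(u_n)\to\tfrac1NT_z(U)\geq\Sigma(z).
\]
If $\chi_n(\eps_ny_n)\to1$, then $U$ solves \eqref{eq:Ez}.
\end{lemma}

\begin{proof}
By \eqref{eq:test} and \eqref{eq:cubes} there are $y_n\in S$ such that, along a subsequence, $u_n(\cdot+y_n)\rightharpoonup U\ne0$. We may assume $\eps_ny_n\to z$ and $\chi_n(\eps_ny_n)\to\theta$. Then $U$ solves \eqref{eq:Ez} with $f$ replaced by
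\[
g_\theta(s)=s[\theta\phi(s)+(1-\theta)\min\{\phi(s),\alpha/2\}],
\]
and $g_\theta\le f$ on $[0,M]$. Pohozaev's identity for this equation gives
\[
\frac{N-2}{2N}T_z(U)\le\int F(U)-\frac{V(z)}2U^2 .
\]
With \eqref{eq:ineq} we obtain $T_z(U)\geq N\Sigma(z)>\frac34Nc$.

Suppose there were a second nonzero weak limit, around points $y_n'\in S$ with $|y_n-y_n'|\to\infty$. It would satisfy the same bound, against $T(u_n)\le\frac32Nc$. So, by \eqref{eq:cubes},
\[
\lim_{R\to\infty}\limsup_n\int_{S\setminus B_R(y_n)}u_n^{2+4/N}=0.
\]
Test $E'(u_n)$ with $\eta_Ru_n$, where $\eta_R$ vanishes on $B_R(y_n)$, equals $1$ outside $B_{2R}(y_n)$ and has gradient $O(1/R)$. We find that the tails of $u_n$ are uniformly small, so $u_n(\cdot+y_n)\to U$ in $L^2$. Testing with $u_n$ now gives
\[
\|u_n\|^2\to\int g_\theta(U)U=T_z(U)+V(z)\|U\|_2^2 .
\]
By lower semicontinuity the gradient part and the potential part converge separately. This gives the convergence in $H^1$ and that of $T(u_n)$. The limit of $E(u_n)$ follows from Pohozaev's identity. Finally $U\le M-1$ by Lemma \ref{le:bound}, so $g_1(U)=f(U)$.
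\end{proof}

\begin{lemma}\label{le:PS}
Fix $\eps$ and $\chi$. Let $\psi_n\to\phi$ uniformly, $u_n\in Y$ and $\|E'(u_n)\|_*\to0$. Then a subsequence of $u_n$ converges in $H$ to a critical point of the functional of $(\eps,\chi,\phi)$.
\end{lemma}

\begin{proof}
The set $S$ is now fixed and bounded, so testing with $\eta_Ru_n$ gives compactness in $L^2$. The nonlinear terms then converge in $L^2$, and hence $u_n$ converges in $H$.
\end{proof}

\begin{lemma}\label{le:shape}
There are $R,\sigma>0$ with the following property. Let the triple be $\sigma$-fine, and let $u\in Y$ satisfy $\|u\|_2\geq\rho$, $E(u)\le c+\sigma$ and $\|E'(u)\|_*\le\sigma$. Then $T(u)\le\frac54Nc$, and $\|u\|_{L^2(\RN\setminus B_R(y))}\le\rho/8$ for some $y$.
\end{lemma}

\begin{proof}
Counterexamples $u_n$ with $R=n$ and $\sigma=1/n$ would contradict Lemma \ref{le:comp}, which gives strong convergence and $\lim T(u_n)=N\lim E(u_n)\le Nc$.
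\end{proof}

\begin{lemma}\label{le:barrier}
For each $b\in(c/2,c)$ there is $\delta_0>0$ such that, for all $\delta_0$-fine triples and all $u\in X$:
\begin{enumerate}
\item[(i)] if $T(u)=Nb$, then $E(u)>b$;
\item[(ii)] if $T(u)\le Nb$, $E(u)\le b$ and $\|u\|_2\geq\rho$, then $\|E'(u)\|_*\geq\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from Lemma \ref{le:comp}, since for $1/n$-fine triples the limit point $z$ lies in $K$.

For (i), suppose $T(u)=Nb$ and $E(u)\le b$, so that $u\in Y$. Tile $\RN$ by cubes $Q_i$ of side $L$. Averaging over translations of the tiling, we may assume that the integral of $|\nabla u|^2+u^2$ over the $1$-neighborhood of the faces is at most $C/L$. Put $u_i=u\min\{1,\dist(\cdot,\RN\setminus Q_i)\}$. Then
\[
\sum_iT(u_i)\le Nb+\frac CL,\qquad\int\widetilde G(x,u)\le\sum_i\int\widetilde G(x,u_i)+\frac CL.
\]
If $Q_i$ does not meet $S$, then $\int\widetilde G(x,u_i)\le0$. Otherwise $\eps Q_i$ lies within $\delta_0(1+L\sqrt N)$ of a point of $K$. Freezing the coefficients at that point and using \eqref{eq:ineq}, we get
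\[
\int\widetilde G(x,u_i)\le(1+o(1))\frac{N-2}2\,c\Big(\frac{T(u_i)}{Nc}\Big)^{\frac N{N-2}}+o(1)\|u_i\|_2^2 ,
\]
where $o(1)\to0$ as $\delta_0\to0$ with $L$ fixed. The power $N/(N-2)$ is superadditive, so $E(u)\geq\Psi(Nb,c)-C/L-o(1)$. Since $\Psi(Nb,c)>\Psi(Nb,b)=b$, this is a contradiction for $L$ large and then $\delta_0$ small.
\end{proof}

\section{Necessary condition for concentration}\label{sec:nec}

The following is a version, for approximate solutions, of the necessary conditions in \cite{PS,SS}.

\begin{proposition}\label{pr:nec}
Let $J,V$ be $C^1$ in a neighborhood $D$ of $z$. Let $\eps_n\to0$ and $\eps_ny_n\to z$, and let $u_n(\cdot+y_n)$ converge in $H^1(\RN)$ to a solution $U$ of \eqref{eq:Ez}. Assume that
\[
-\dv\big(J(\eps_nx)\nabla u_n\big)+V(\eps_nx)u_n-f_n(u_n)=r_n\quad\text{in }D/\eps_n,
\]
where $f_n$ is continuous, $|f_n(s)|\le C|s|$ and $\|r_n\|_{L^2(D/\eps_n)}=o(\eps_n)$. Then
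\begin{equation}\label{eq:nec}
I_z(U)\,\nabla\log\det J(z)+\|U\|_2^2\,\nabla V(z)=0 .
\end{equation}
\end{proposition}

\begin{proof}
We have $u_n\in H^2_{\rm loc}(D/\eps_n)$. Let $\zeta\in C_c^\infty(D)$ equal $1$ near $z$. Multiply the equation by $\eps_n^{-1}\zeta(\eps_nx)\de_iu_n$ and integrate by parts:
\begin{multline*}
\frac12\int\zeta\big(\langle\de_iJ\,\nabla u_n,\nabla u_n\rangle+\de_iV\,u_n^2\big)\\
=\int\langle J\nabla u_n,\nabla\zeta\rangle\de_iu_n-\int\de_i\zeta\,\mathcal L_n-\frac1{\eps_n}\int r_n\zeta\,\de_iu_n .
\end{multline*}
Here $J,V,\zeta$ and their derivatives are evaluated at $\eps_nx$, and $\mathcal L_n$ is the energy density, so $|\mathcal L_n|\le C(|\nabla u_n|^2+u_n^2)$ on the support of $\zeta$. The right side tends to $0$, by strong convergence and because $\nabla\zeta=0$ near $z$. Finally, \eqref{eq:Poho} gives $\int\langle\de_iJ(z)\nabla U,\nabla U\rangle=I_z(U)\,\de_i\log\det J(z)$.
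\end{proof}

\begin{proof}[Proof of Theorem \ref{th:no}]
Fix $q\in(1,2^*-1)$. Let $U^0_a$ be the unique positive radial $H^1$ solution of $-\Delta U+aU=U^q$ \cite{Kw}, and let $m^0(a)$ be its energy. By scaling, $m^0(a)\to0$ as $a\to0$. Put $s_*=U_1^0(0)+1$ and
\[
f(s)=s^q+\lambda\big((s-s_*)^+\big)^q,\qquad\lambda>0.
\]
Then $f$ is $C^1$ and subcritical, $f(s)/s$ is increasing, and
\begin{equation}\label{eq:AR}
sf(s)-(q+1)F(s)=\lambda s_*\big((s-s_*)^+\big)^q\geq0 .
\end{equation}
By \cite{LN} we may take all solutions of \eqref{eq:Ea} radial and decreasing. For $a\le1$, the function $U_a^0$ is one of them and $U_a^0(0)\le s_*-1$. Every other solution has $U(0)>s_*$, and we call it \emph{tall}.

\emph{Step 1: for some $a_0\in(0,1)$, both $U^0_{a_0}$ and a tall solution are ground states.} We have $m\le m^0$ on $(0,1]$. If $\sup w>s_*$, then $m(1,w)\to0$ as $\lambda\to\infty$. So we can fix $\lambda$ with $m(1)<m^0(1)$. As $a\to0$ the ground states satisfy $\|\nabla U\|_2^2\le Nm^0(a)\to0$, and by Lemma \ref{le:bound} they tend to $0$ uniformly. Hence $m(a)=m^0(a)$ for small $a$. Let $a_0$ be the largest $a\le1$ with this property. For $a\in(a_0,1]$ the ground states are tall. By Proposition \ref{pr:m}(iii) there is a tall ground state $U^1$ at $a_0$.

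\emph{Step 2: the tall solutions at $a_0$ form a compact subset of $H^1$.} Their maxima are bounded. Otherwise a blow-up would give a bounded positive solution of $-\Delta v=(1+\lambda)v^q$ in $\RN$, against \cite{GS}. So any sequence of them has a subsequence converging in $C^1_{\rm loc}$ to a nonincreasing radial function $U$ that solves the equation and has $U(0)\geq s_*$. Along each solution the quantity $\frac12U'^2+F(U)-\frac{a_0}2U^2$ decreases to $0$, so it is nonnegative, also for the limit. Hence $s=U(\infty)$ satisfies $f(s)=a_0s$ and $F(s)\geq a_0s^2/2$. As $f(s)/s$ is increasing, this forces $s=0$. By monotonicity the sequence decays uniformly, hence exponentially, and so it converges in $H^1$.

\emph{Step 3: a gap in the values of $\kappa(U)$.} Test \eqref{eq:Ea} with $U$ and use \eqref{eq:Poho} and \eqref{eq:AR}. For every solution at $a_0$ this gives
\[
\kappa(U)=\frac N{a_0(q-1)}\Big(1-\frac{q+1}{2^*}-\frac{\lambda s_*\int((U-s_*)^+)^q}{\|\nabla U\|_2^2}\Big).
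\]
So $\kappa(U)<\kappa(U_{a_0}^0)$ for tall $U$. By Step 2 there is a number $\kappa_*$ with
\[
\sup\{\kappa(U):U\text{ tall}\}<\kappa_*<\kappa(U^0_{a_0}).
\]

\emph{Step 4: the coefficients.} Use $m(a)\le m(a,U^1)$ for $a>a_0$, and $m(a)\le m(a,U^0_{a_0})$ for $a<a_0$. By \eqref{eq:kappa} we get $m(a)\le m(a_0)e^{\kappa_*(a-a_0)}$ for $a$ near $a_0$. Choose smooth bounded coefficients satisfying {\bf(V)} and {\bf(J)} and such that, near $0$,
\[
V(x)=a_0+x_1,\qquad J(x)=\exp\Big(-\frac2N(\kappa_*x_1+|x|^2)\Big)I .
\]
Then $\Sigma(x)\le\Sigma(0)e^{-|x|^2}$ near $0$, so $0$ is a strict local maximum point.

Suppose that $u_n(x_n+\eps_n\cdot)\to U\ne0$ as in the statement. The $u_n$ are uniformly bounded by Lemma \ref{le:bound}, so $U$ solves \eqref{eq:Ea} with $a=a_0$, and Proposition \ref{pr:nec} applies. The first component of \eqref{eq:nec} reads $\kappa(U)=\kappa_*$, which contradicts Step 3.
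\end{proof}

\section{Existence via the heat flow}\label{sec:flow}

We use the relative category \cite{FoW} in the following form.

\begin{definition}
Let $(P,Q)$ be a pair of compact metric spaces, let $B^-\subset B\subset\RN$, and let $\pi\colon(P,Q)\to(B,B^-)$ be continuous. Then $\cat\pi$ is the least $k\geq0$ for which $P$ has an open cover $P_0,\dots,P_k$ such that:
\begin{itemize}
\item $Q\subset P_0$, and $\pi\colon(P_0,Q)\to(B,B^-)$ is homotopic, as a map of pairs, to a map with values in $B^-$;
\item $\pi|_{P_i}$ is null-homotopic in $B$ for $i\geq1$.
\end{itemize}
\end{definition}

This number is invariant under homotopies of pairs, and it does not increase when the target pair is enlarged. For the inclusion $(K,\emptyset)\to(B,\emptyset)$ it equals $\cat(K,B)$.

Let $K\subset\Omega$ be compact, with $\Sigma\equiv c<\infty$ on $K$. We call a point $z$ \emph{admissible} if \eqref{eq:Ez} has a solution $U$ with $I_z(U)=c$ which, in case $J$ and $V$ are $C^1$ near $z$, also satisfies \eqref{eq:nec}. A \emph{profile map} is a continuous map $z\mapsto w_z\in H^1\cap L^\infty$, defined near $K$, whose values are continuous radial nonincreasing functions in $\cW\setminus\{0\}$. Given a profile map, we put
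\[
\hS(z)=\sqrt{\det J(z)}\;m(V(z),w_z)\geq\Sigma(z).
\]

\begin{theorem}\label{th:main}
Assume the following two conditions.
\begin{description}
\item[(I)] $K$ has arbitrarily small open neighborhoods whose boundary contains no admissible point.
\item[(T)] There are a profile map and an open neighborhood $B^*$ of $K$ such that for every $\gamma>0$ there is a map $\pi\colon(P,Q)\to(B^*,B^*\cap\{\Sigma<c\})$ with
\[
\cat\pi\geq k,\quad\pi(P)\subset K_\gamma,\quad\hS\circ\pi<c+\gamma\text{ on }P,\quad\hS\circ\pi<c\text{ on }Q.
\]
\end{description}
Then \eqref{eq:E} has $k$ solutions concentrating at $K$.
\end{theorem}

The rest of the section contains the proof. We use the setting of Section \ref{sec:pen}, taking $\Lambda_0$ inside the domain of the profile map and $M\geq2+\sup_{\Lambda_0}\|w_z\|_\infty$.

Let $R,\sigma$ be as in Lemma \ref{le:shape}. Let $C_2$ be such that $|\int\widetilde G(x,u)-\widetilde G(x,v)|\le C_2\|u-v\|_2$ whenever $u\in Y$, $v\in X$ and $\|u-v\|_2\le\rho$. Fix $\tau\in(0,c/2)$ so small that
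\begin{equation}\label{eq:tau}
\begin{gathered}
\tau\le\sigma,\qquad2\tau\le\alpha\sigma^2,\qquad2\sqrt\tau\le\rho/8,\\
4\tau+4C_2\sqrt\tau\le Nc/4,\qquad\Psi(\tfrac65Nc,c+\tau)<c-\tau .
\end{gathered}
\end{equation}
Put $b=c-\tau$, and let $\delta_0$ be as in Lemma \ref{le:barrier}. Fix any $\delta\le\min\{\delta_0,\sigma\}$ with $K_\delta\subset\Lambda_0$. Fix $\chi$ supported in $K_\delta$ and equal to $1$ on $K_{\delta/2}$, and a neighborhood $B\subset B^*\cap K_{\delta/4}$ as in {\bf(I)}. From now on $\eps$ and $\|\psi-\phi\|_\infty$ are so small that the triple is $\delta$-fine.

\subsection{The threshold set}

Suppose that $\psi$ is Lipschitz. Then
\[
u'=\dv\big(J(\eps x)\nabla u\big)-V(\eps x)u+g(x,u)
\]
is a globally Lipschitz perturbation of the linear equation generated by a self-adjoint operator with form domain $H$. It defines a continuous semiflow $\Phi_t$ on $H$ (see \cite{Br}), along which $u'\in L^2_{\rm loc}([0,\infty);L^2)$ and, for almost every $t$,
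\[
\frac d{dt}E(u)=-\|u'\|_2^2,\qquad\|E'(u)\|_*\le\alpha^{-1/2}\|u'\|_2 .
\]
Testing the equation for $u-v$ with $(u-v)^+$ and using Gronwall's lemma shows that $\Phi_t$ preserves order. The set $X$ is invariant, because $g=0$ for $s\le0$ and $g\le0$ for $s\geq M$. Define
\[
\cA=\{u\in X:\|\Phi_tu\|_2<\rho\text{ for some }t\geq0\},\qquad\cM=\overline\cA\setminus\cA .
\]
The set $\cA$ is open in $X$. If $u\in\cA$, $v\in X$ and $v\le u$, then $v\in\cA$. By \eqref{eq:rho} the ball $\{\|u\|_2<\rho\}$ of $X$ is forward invariant, so $u\in\cA$ if and only if $\Phi_tu\in\cA$. It follows that $\cM$ is forward invariant.

\begin{lemma}\label{le:M}
Let $u\in X$ and $E(u)<b$. If $T(u)<Nb$ then $u\in\cA$, and if $T(u)>Nb$ then $u\notin\overline\cA$. In particular $E\geq b$ and $\|u\|_2\geq\rho$ on $\cM$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:barrier}(i) the orbit of $u$ never meets $\{T=Nb\}$. In the first case $E$ is bounded below along the orbit, so by Lemma \ref{le:barrier}(ii) the orbit must enter $\{\|u\|_2<\rho\}$. In the second case it cannot enter this ball, since there \eqref{eq:rho} would give $E>Nb/2-c/4\geq b$. The conditions of the second case are open, so $u\notin\overline\cA$.
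\end{proof}

A \emph{threshold orbit} is an orbit starting at some $u\in\cM$ with $E(u)\le c+\tau$ and $T(u)\le\frac54Nc$. By Lemma \ref{le:M} it satisfies
\begin{equation}\label{eq:diss}
\int_0^\infty\|u'\|_2^2\,dt\le2\tau .
\end{equation}
Let $\cO$ be the closed set of all $u\in X$ such that $\|u\|_2\geq\rho$ and $\|u\|_{L^2(\RN\setminus B_R(y))}\le\rho/4$ for some $y$.

\begin{lemma}\label{le:conf}
Every threshold orbit stays in $Y\cap\cO$.
\end{lemma}

\begin{proof}
By \eqref{eq:diss}, $\|u(t)-u(t')\|_2\le2\sqrt\tau\le\rho/8$ if $|t-t'|\le2$. Suppose that $T(u(s))\le\frac54Nc$, as is the case for $s=0$. Since $T=2E+2\int\widetilde G$, the inequalities \eqref{eq:tau} give $u(t)\in Y$ for $t\in[s,s+2]$. There is $s'\in[s+1,s+2]$ with $\|u'(s')\|_2^2\le2\tau$, and Lemma \ref{le:shape} applies to $u(s')$. Hence $u(t)\in\cO$ for $t\in[s,s+2]$, and $T(u(s'))\le\frac54Nc$. We repeat the argument from $s'$.
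\end{proof}

\subsection{The position of the peak}

For $u\in\cO$ put
\[
\omega_u(x)=\big(\|u\|_{L^2(B_{2R}(x))}-\rho/2\big)^+,\qquad\xi(u)=\eps\,\frac{\int x\,\omega_u(x)\,dx}{\int\omega_u(x)\,dx}.
\]
If $y$ is as in the definition of $\cO$, then $\omega_u\geq\rho/4$ on $B_R(y)$ and $\omega_u=0$ outside $B_{3R}(y)$. So $|\xi(u)-\eps y|\le3R\eps$. If $v\in\cO$ and $\|u-v\|_2\le\rho/8$, then $\omega_v$ also vanishes outside $B_{3R}(y)$, and $|\omega_u-\omega_v|\le\|u-v\|_2$. Hence
\begin{equation}\label{eq:lip}
|\xi(u)-\xi(v)|\le C_1\eps\|u-v\|_2 ,
\end{equation}
with $C_1$ independent of the triple. When Lemma \ref{le:comp} is applied to functions $u_n\in\cO$, strong convergence gives $|\xi(u_n)-\eps_ny_n|=O(\eps_n)$.

\begin{lemma}\label{le:peak}
\begin{enumerate}
\item[(i)] Let $\eta>0$. If the size of the triple is small, then $\Sigma(\xi(u))\le E(u)+\eta/2$ along every threshold orbit.
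\item[(ii)] There is $\gamma>0$ with the following property. If the size of the triple is at most $\gamma$, then along every threshold orbit $\|u'\|_2\geq\gamma\eps$ at almost all times at which $|E(u)-c|\le\gamma$ and $\dist(\xi(u),\de B)\le\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that the inequality fails at times $t_n$ on orbits $u_n$, for triples whose size tends to $0$. By \eqref{eq:diss} there is $s_n\in[t_n,t_n+1/\eps_n]$ with $\|u_n'(s_n)\|_2^2\le2\tau\eps_n$. By \eqref{eq:lip} and \eqref{eq:diss},
\[
|\xi(u_n(s_n))-\xi(u_n(t_n))|\le C_1\eps_n\sqrt{2\tau/\eps_n}\to0 .
\]
Apply Lemma \ref{le:comp} to $u_n(s_n)$. Along a subsequence, $\xi(u_n(t_n))\to z\in\Lambda_0$ and $\liminf E(u_n(t_n))\geq\lim E(u_n(s_n))\geq\Sigma(z)$. This contradicts the continuity of $\Sigma$.

(ii) Otherwise we find triples whose size tends to $0$, and $u_n\in Y\cap\cO$ such that $E(u_n)\to c$, $\xi(u_n)\to z\in\de B$, and $u_n$ solves the penalized equation up to an error that is $o(\eps_n)$ in $L^2$. Since $\chi=1$ near $z$, Lemma \ref{le:comp} gives a solution $U$ of \eqref{eq:Ez} with $I_z(U)=c$. By Proposition \ref{pr:nec} the point $z$ is admissible, against the choice of $B$.
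\end{proof}

Decrease $\gamma$ so that $K_{3\gamma}\subset B$, and put
\[
\gamma_1=\min\Big\{\frac\gamma2,\tau,\delta,\frac{\gamma^2}{8C_1}\Big\},\qquad B'=\{z\in B:\dist(z,\de B)\geq\gamma/2\},
\]
\[
\cD=\{u\in Y\cap\cO:|E(u)-c|\le2\gamma_1,\ \xi(u)\in B'\}.
\]
At the times considered in (ii), \eqref{eq:lip} gives
\[
-\frac d{dt}E(u)=\|u'\|_2^2\geq\frac\gamma{C_1}\Big|\frac d{dt}\xi(u)\Big| .
\]
Moving the peak from distance $\gamma$ to distance $\gamma/2$ from $\de B$ therefore costs at least $4\gamma_1$ in energy. We have proved the following.

\begin{lemma}\label{le:stay}
If the size of the triple is small, a threshold orbit starting with $E<c+\gamma_1$ and $\xi\in K_\gamma$ stays in $\cD$ as long as $E\geq c-2\gamma_1$.
\end{lemma}

\subsection{A continuous section of the threshold set}

Fix a map $\pi$ given by {\bf(T)} with $\gamma_1$ in place of $\gamma$. Fix $\eta\in(0,\gamma_1]$ such that $\hS\circ\pi<c-\eta$ on $Q$.

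\begin{lemma}\label{le:section}
If $\psi$ is Lipschitz and the size of the triple is small, there is a continuous map $P\ni p\mapsto u_p^0\in\cM$ such that
\[
T(u_p^0)\le\tfrac54Nc,\qquad E(u_p^0)<c+\gamma_1,\qquad|\xi(u_p^0)-\pi(p)|\le C\eps,
\]
and $E(u_p^0)<c-\eta$ for $p\in Q$. The constant $C$ does not depend on $\eps$ or $\psi$.
\end{lemma}

\begin{proof}
For $p\in P$, $z=\pi(p)$ and $t\in[c,\frac65Nc]$, let $w_{p,t}(x)=w_z(J(z)^{-1/2}x/s)$, where $s>0$ is determined by $T_z(w_{p,t})=t$. Then $w_{p,t}$ is pointwise nondecreasing in $t$, it is continuous in $(p,t)$ with values in $H^1\cap L^\infty$, and $I_z(w_{p,t})=\Psi(t,\hS(z))$.

For $\lambda>0$ the functions $(w_{p,t}-\lambda)^+$ are supported in a fixed ball. Let $\zeta\in C_c^\infty(\Omega/\eps)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $B/\eps$. Put
\[
v(p,t)=(w_{p,t}-\lambda)^+(\cdot-z/\eps)+\mu t\zeta ,
\]
where $\mu>0$ is so small that $\|\mu t\zeta\|+\|\mu t\zeta\|_\infty\le\eps$ for all $t$. For small $\eps$ the first term is supported in $B/\eps$, and $v(p,t)\in X$. Fix first $\lambda$ small, and then take the size of the triple small. In this way $T(v(p,t))-t$ and $E(v(p,t))-\Psi(t,\hS(z))$ are as small as we wish, uniformly in $(p,t)$.

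At $t=c$ we then have $T<Nb$ and $E<b$, because $\Psi(c,\cdot)\le c/2<b$. At $t=\frac65Nc$ we have $T>Nb$, and $E<b$ by \eqref{eq:tau}. By Lemma \ref{le:M}, $v(p,c)\in\cA$ and $v(p,\frac65Nc)\notin\overline\cA$. Since $v(p,t)$ increases with $t$, there is an interior value $t^*(p)$ such that $v(p,t)\in\cA$ exactly for $t<t^*(p)$.

We claim that $t^*$ is continuous. It is lower semicontinuous because $\cA$ is open. Now let $t>t^*=t^*(p)$. As $p'\to p$, the difference $v(p',t^*)-v(p,t^*)$ tends to $0$ uniformly, and it is supported where $\zeta=1$. So, for $p'$ near $p$,
\[
v(p',t)\geq v(p',t^*)+\mu(t-t^*)\zeta\geq v(p,t^*)\notin\cA .
\]
Hence $v(p',t)\notin\cA$, that is, $t^*(p')\le t$. This proves the claim.

Put $u_p^0=v(p,t^*(p))\in\cM$. The bound on $T$ is clear, and the bounds on $E$ follow from $\Psi(t,\hS)\le\hS$. By Lemma \ref{le:conf}, $u_p^0\in\cO$. Up to a term which is $O(\eps)$ in $L^2$, it is supported in a ball of fixed radius about $\pi(p)/\eps$. This gives the bound on $\xi$.
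\end{proof}

\subsection{Counting the critical points}

Fix a small $\eps$. Lemmas \ref{le:peak}--\ref{le:section} then hold for every Lipschitz $\psi$ close enough to $\phi$. Let $E_\phi$ and $\cD_\phi$ correspond to the triple $(\eps,\chi,\phi)$, and let $\cZ$ be the set of critical points of $E_\phi$ in $\cD_\phi$.

\begin{lemma}\label{le:count}
The set $\cZ$ has at least $k$ elements.
\end{lemma}

\begin{proof}
We may assume that $\cZ=\{v_1,\dots,v_j\}$ is finite, possibly empty. Denote by $\mathbf B_r(v)$ the balls of $L^2$. Choose $r\le\rho/16$ such that the balls $\mathbf B_{2r}(v_i)$ are disjoint and $\xi(\cO\cap\mathbf B_{2r}(v_i))\subset B_{\gamma/4}(\xi(v_i))\subset B$.

By Lemma \ref{le:PS} there is $\mu>0$ such that, for all $\psi$ near $\phi$,
\[
\alpha^{1/2}\|E'\|_*\geq\mu\quad\text{on }\cD\setminus\textstyle\bigcup_i\mathbf B_r(v_i).
\]
Let $\cN_i\subset\mathbf B_r(v_i)$ be a small open ball of $H$ about $v_i$, on which $E_\phi$ oscillates by less than $\mu r/2$. Using Lemma \ref{le:PS} again, fix a Lipschitz $\psi$ so close to $\phi$ that, in addition, $E$ oscillates by less than $\mu r$ on each $\cN_i$, and $\|E'\|_*$ is bounded away from $0$ on $\cD\setminus\bigcup_i\cN_i$.

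Let $u_p(t)=\Phi_tu_p^0$ and $e_p(t)=E(u_p(t))$. By Lemma \ref{le:stay}, $u_p(t)\in\cD$ as long as $e_p(t)\geq c-2\eta$. Define
\begin{align*}
\Theta_0(p)&=\{t\geq0:e_p(t)<c-\eta,\text{ and either }t=0\text{ or }e_p(t)>c-2\eta\},\\
\Theta_i(p)&=\text{convex hull of }\{t\geq0:u_p(t)\in\cN_i,\ e_p(t)>c-2\eta\},\qquad i\geq1.
\end{align*}
These sets are convex, and $\{p:t\in\Theta_i(p)\}$ is open for each $t$ and $i$. So $P_i=\{p:\Theta_i(p)\ne\emptyset\}$ is open. A partition of unity gives continuous functions $t_i\colon P_i\to[0,\infty)$ with $t_i(p)\in\Theta_i(p)$.

The sets $P_i$ cover $P$. Indeed, if $e_p$ ever falls below $c-\eta$, then $p\in P_0$. Otherwise the orbit stays in $\cD$ forever, and so it must enter some $\cN_i$. Also $Q\subset P_0$.

On $P_i$ consider the homotopy $(s,p)\mapsto\xi(u_p(s\,t_i(p)))$, $0\le s\le1$, which takes values in $B$. For $i=0$, Lemma \ref{le:peak}(i) shows that it ends in $B^-=B\cap\{\Sigma<c\}$, and that it keeps $Q$ in $B^-$. Let $i\geq1$. An orbit in $\cD$ that crosses $\mathbf B_{2r}(v_i)\setminus\mathbf B_r(v_i)$ loses at least $\mu r$ in energy. So it cannot leave $\mathbf B_{2r}(v_i)$ between two visits to $\cN_i$. Hence the homotopy ends in the ball $B_{\gamma/4}(\xi(v_i))$, which is contractible in $B$.

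Thus the map $p\mapsto\xi(u_p^0)$, from $(P,Q)$ to $(B,B^-)$, has category at most $j$. For small $\eps$ it is homotopic to $\pi$ along segments, since $\Sigma\circ\pi<c-\eta$ on $Q$. As $B\subset B^*$, we conclude that $k\le j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Each $v\in\cZ$, extended by zero, satisfies the hypotheses of Lemma \ref{le:bound}. So $v\le M-1$. Lemma \ref{le:comp} applies to any sequence of such $v$ with $\eps\to0$. Together with the local estimate of Lemma \ref{le:bound}, it shows that for small $\eps$ we have $v\le\ell$ outside a ball of fixed radius about $\xi(v)/\eps$. On that ball $\chi(\eps x)=1$. Hence $g(x,v)=f(v)$ everywhere, and $v(\cdot/\eps)$ solves \eqref{eq:E}. It is positive by the strong maximum principle.

The number $\delta$ was arbitrary. Let now $\delta=\delta(\eps)\to0$ so slowly that the above holds for all small $\eps$ and the size of the triple tends to $0$. We obtain $k$ solutions with $|E(v)-c|\le2\delta(\eps)$ and $\xi(v)\in K_{\delta(\eps)}$. By Lemma \ref{le:comp}, along subsequences their translates converge in $H^1$ to a function $U$ with $T_z(U)=Nc$ for some $z\in K$. As a limit of solutions, $U$ solves \eqref{eq:Ez}, so it is a ground state.

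As before, $v\le\ell$ outside a ball $B_{R'}(y)$ of fixed radius. Since $\sup v>\ell$, the maximum of $v$ is attained in this ball. Outside it, $-\dv(J(\eps x)\nabla v)+\frac\alpha2v\le0$. Test the equation with $v\exp(2\lambda\min\{|x-y|,n\})$, where $\lambda^2<\alpha\nu/2$, and let $n\to\infty$. This bounds $\int e^{2\lambda|x-y|}v^2$ uniformly, and Lemma \ref{le:bound} gives the pointwise exponential decay.
\end{proof}

\section{Existence of multiple solutions}\label{sec:mult}

We now check {\bf(I)} and {\bf(T)}. Under {\bf(U)} we always use the profile map $w_z=U_{V(z)}$ of Proposition \ref{pr:m}(iv), for which $\hS=\Sigma$. Otherwise we use a constant map, whose value is a radial nonincreasing ground state of \eqref{eq:Ea} with $a=V(z_0)$ for some $z_0\in K$. Then $\hS=\Sigma$ wherever $V=V(z_0)$.

\subsection{Minima and maxima}

\begin{proof}[Proof of Theorem \ref{th:min}]
No point of $\Lambda\setminus K$ is admissible, because $\Sigma>c$ there. So {\bf(I)} holds. In {\bf(T)} take $B^*=B\cap\operatorname{int}\Lambda$, so that $B^*\cap\{\Sigma<c\}=\emptyset$. Take $Q=\emptyset$, and let $\pi$ be the inclusion of $P=\{z_0\}$. This gives $k=1$. If $V$ is constant on $K$ or {\bf(U)} holds, then $\hS=c$ on $K$. We may then take $P=K$, which gives $k=\cat(K,B)$.
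\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
As $c'\uparrow c$, the open sets $B=\{z\in\Lambda:\Sigma(z)>c'\}$ shrink to $K$, and $\Sigma=c'$ on $\de B$. Under {\bf(U)} no point of $\de B$ is admissible.

Suppose instead that $f\in C^1$. If $\sqrt{\det J}\equiv d$ near $K$, then $V=m^{-1}(c'/d)$ on $\de B$, and an admissible point of $\de B$ would give $(m^{-1}(c'/d),c/d)\in\mathcal E$. If $V\equiv a$ near $K$, it would give $(a,m(a)c/c')\in\mathcal E$. By Lemma \ref{le:Sard}, there are values $c'$ arbitrarily close to $c$ for which this does not happen. So {\bf(I)} holds.

In all cases $\hS=c$ on $K$ and $\hS<c$ at the nearby points outside $K$. For constant $\det J$ this holds because $V<V(z_0)$ at those points. Let $D$ be a small open neighborhood of $K$, let $B^*=\operatorname{int}\Lambda$, and let $\pi$ be the inclusion of $(\overline D,\de D)$. If $\cat\pi=0$, homotopy invariance of the degree would give $\deg(\mathrm{id},D,z_0)=0$ for $z_0\in K$, which is false. So {\bf(T)} holds with $k=1$.
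\end{proof}

\subsection{General critical sets}

\begin{definition}
Let $h$ be continuous near $K$ and equal to a constant $h_K$ on $K$. We say that $K$ is \emph{$k$-essential} for $h$ if it has an open neighborhood $B$ such that every neighborhood of $K$ contains the image of a map $\pi\colon(P,Q)\to(B,B\cap\{h<h_K\})$ with $\cat\pi\geq k$.
\end{definition}

If one neighborhood $B$ has this property, so does every smaller one.

\begin{theorem}\label{th:multi}
Let $K\subset\Omega$ be compact. Let $J,V$ be $C^1$ near $K$, and let $\Sigma$ be finite and constant on $K$. Assume one of the following.
\begin{description}
\item[$(a)$] $V$ is constant on $K$, and $\nabla\log\det J+\kappa\nabla V\ne0$ for all $\kappa>0$ at the points near $K$ and outside $K$. Put $h=V\det J$.
\item[$(b)$] {\bf(U)} holds, and $\nabla\Sigma\ne0$ at the points near $K$ and outside $K$. Put $h=\Sigma$.
\end{description}
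If $K$ is $k$-essential for $h$, then \eqref{eq:E} has $k$ solutions concentrating at $K$.
\end{theorem}

\begin{proof}
In case $(b)$, Proposition \ref{pr:m}(iv) shows that the left side of \eqref{eq:nec} equals $2\nabla\Sigma(z)$. This gives {\bf(I)}. Since $\hS=\Sigma$, condition {\bf(T)} follows from the definition of a $k$-essential set.

In case $(a)$, condition {\bf(I)} is immediate from \eqref{eq:nec}. To prove {\bf(T)}, let $h_0,h_1,h_2$ be the functions $\log h$, $2\log\hS$, $2\log\Sigma$, each minus its value on $K$. Near $K$ they have the form $\log\det J+\vartheta_i(V)$. By Proposition \ref{pr:m}(ii) and \eqref{eq:kappa}, the difference quotients of the $\vartheta_i$ lie in some interval $[\kappa_1,\kappa_2]\subset(0,\infty)$.

Let $D$ be a small open neighborhood of $K$. For $z\in D\setminus K$ the segment
\[
\{\nabla\log\det J(z)+\kappa\nabla V(z):\kappa_1\le\kappa\le\kappa_2\}
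\]
does not contain $0$. By a partition of unity there is a smooth vector field on $D\setminus K$ whose scalar product with every vector of this segment is negative, and whose length is at most $\dist(z,K\cup\de D)$. Its flow $\varphi^D_t$, extended by the identity on $K$, is a continuous flow on $D$. It decreases every $h_i$, at a rate which is locally bounded below on $D\setminus K$. We claim:
\begin{quote}
$(*)$ There is an open neighborhood $D'\subset D$ of $K$ such that, for each $i$, every compact subset of $D'\cap\{h_i<0\}$ is carried by $\varphi_t^D$ into $\{h_0<0,\ h_1<0,\ h_2<0\}$ for large $t$.
\end{quote}
Indeed, let $K_{2r}\subset D$. All the $h_i$ drop by at least some $\eta>0$ along any orbit going from $K_r$ to the complement of $K_{2r}$. Take $D'\subset K_r$ on which all $|h_i|<\eta$. An orbit starting in $D'\cap\{h_i<0\}$ stays away from $K$, so it must leave $K_{2r}$. From then on all three functions are negative. Compactness gives a uniform time, and $(*)$ follows.

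Fix a small $D$ as in the definition of a $k$-essential set, and put $B^*=D'$. Let $D_0\subset B^*$ be any small open neighborhood of $K$. Take a map from that definition with image in $D_0'$, and compose it with $\varphi_t^{D_0}$ for large $t$. We get a map $\pi$ with image in $D_0$ such that all $h_i<0$ on $\pi(Q)$, and $\pi$ has category at least $k$ in $(D,D\cap\{h_0<0\})$.

Suppose that $\pi$ had category less than $k$ in $(B^*,B^*\cap\{h_2<0\})$. Shrinking $P_0$, we may assume that its homotopy is defined on $\overline{P_0}$. Compose all the homotopies with $\varphi_t^D$. By $(*)$, for large $t$ the map $\varphi_t^D\circ\pi$ has category less than $k$ in $(D,D\cap\{h_0<0\})$. But it is homotopic to $\pi$ in this pair, a contradiction. Since $D_0$ is arbitrary and $\hS$ is continuous near $K$, condition {\bf(T)} holds.
\end{proof}

Theorem \ref{th:crit} follows from Theorem \ref{th:multi} and part (i) of the next lemma. Part (ii) extends to our setting the cup-length bounds proved in \cite{AMS,PS} for $f(u)=u^p$.

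\begin{lemma}
\begin{enumerate}
\item[(i)] Let $h$ be $C^1$ near $z_0$, with $\nabla h(z)\neq0$ for $z\neq z_0$. If some critical group of $h$ at $z_0$ is nontrivial, then $\{z_0\}$ is $1$-essential. This is the case if $\nabla h$ has nonzero local degree at $z_0$.
\item[(ii)] Let $K$ be a smooth compact connected nondegenerate critical manifold of a $C^2$ function $h$. Then $K$ is $k$-essential with $k=\operatorname{cupl}(K;\mathbb Z_2)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume $h(z_0)=0$, and write $h^t=\{h\le t\}$. The critical groups are $H_*(h^0\cap D,(h^0\setminus\{z_0\})\cap D)$, for any neighborhood $D$ of $z_0$. The last assertion is the Poincar\'e--Hopf formula, by which the degree is the alternating sum of their ranks; see \cite{C}, and \cite{LLL} for $C^1$ functions.

We modify $h$ outside a small ball about $z_0$. Extend it to a coercive function on $\RN$ which is smooth outside a slightly larger ball, without creating critical points in that ball. Then add a small constant times a cut-off function vanishing near $z_0$. By Sard's theorem we can arrange that $z_0$ is the only critical point at level $0$, and hence the only one with value in $[0,\eta]$ for some $\eta>0$. By excision and the second deformation lemma \cite[Theorem I.3.2]{C}, inclusion identifies the critical groups with $H_*(h^\eta,h^0\setminus\{z_0\})$.

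Let $B\subset h^\eta$ be a small ball about $z_0$. A nonzero class is carried by a compact pair $(P,Q)\subset(h^0,h^0\setminus\{z_0\})$ lying as close to $z_0$ as we wish. Follow for a short time a descent flow of $h$ fixing $z_0$, constructed as in the previous proof. We get a map $\pi\colon(P,Q)\to(B,B\cap\{h<0\})$ which represents the same class in $H_*(h^\eta,h^0\setminus\{z_0\})$. Hence $\cat\pi\geq1$.

(ii) Assume $h=0$ on $K$. Split the normal bundle as $\mathcal V^-\oplus\mathcal V^+$ according to the sign of the Hessian. In a thin tubular neighborhood $B$ we have $h\geq0$ on $\mathcal V^+$ and $h<0$ on $\mathcal V^-\setminus K$. So the projection maps $(B,B\cap\{h<0\})$ into $(\mathcal V^-,\mathcal V^-\setminus K)$. Let $\pi$ be the inclusion of a small disc bundle $P$ of $\mathcal V^-$, with boundary $Q$, and let $j=\cat\pi$. With $\mathbb Z_2$ coefficients, the Thom class vanishes in $H^*(P_0,Q)$. Every class of $K$ of positive degree vanishes on each $P_i$ with $i\geq1$. So the product of the Thom class with any $j$ such classes is zero in $H^*(P,Q)$. By the Thom isomorphism, $j>\operatorname{cupl}(K;\mathbb Z_2)$.
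\end{proof}

\end{document}
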